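# Convergent exponentiated expansions for the direct part of Franck-Condon transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct part of a Franck-Condon spectrum is determined by the Wigner transform of the propagator at short times. Hüpper and Eckhardt expanded its logarithm in powers of time and left the convergence open. Here the logarithm is ordered by the number of interactions instead. For a quadratic potential with an analytic perturbation this series converges geometrically, and its exponentiated partial sums approach the propagator in operator norm. The rate is an explicit classical parameter. It does not depend on $\hbar$ or on the initial state, and for local couplings it does not grow with the number of degrees of freedom. For any potential analytic near the Franck-Condon region we also prove an error bound for the original power series, which decreases geometrically up to an order proportional to $1/\hbar$. The results are worked out for linear, harmonic and barrier potentials.

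## I. Introduction

A Franck-Condon spectrum is the Fourier transform of the autocorrelation function of the initial state on the upper potential surface. Semiclassically it separates into a smooth direct part, fixed by the motion at short times, and resonances due to longer orbits. In a fast reaction the direct part carries most of the cross section, and its classical approximation often needs corrections. Heller [1] obtained them from Wigner's expansion, and the algebra of Grammaticos and Voros [2] generates them to any order.

Hüpper and Eckhardt [3] examined these corrections at high order. They found that the series in the energy domain diverges. It is of no use once the ratio $s=\lambda/\sigma$ exceeds one, where $\lambda=(\hbar^2/2ma)^{1/3}$ is the Airy length on a slope $a$ and $\sigma$ is the width of the initial state. As a remedy they proposed to expand the logarithm of the Wigner propagator in powers of time. This worked well numerically. They gave no error estimate, and asked whether the exponentiated series converges or fails at some later time.

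We show that the exponent can be regrouped into a convergent series. After $N$ terms the error of the propagator in operator norm is at most

$$
\exp\left(\frac{t\,\mathcal E\,\theta^N}{(N+1)\hbar}\right)-1 ,
$$

where $\mathcal E$ is a classical energy. For a perturbed linear potential $\theta=Ft^2/8mR$, where $R$ is the width of a strip in which the perturbation is analytic and $F$ bounds its force there. The parameter $s$ does not enter. On times independent of $\hbar$, the number of terms needed grows only like $\log(1/\hbar)$. We also bound the error of the series of [3] itself, under a purely local assumption that covers Morse, exponential and polynomial potentials.

Formal expansions of the logarithm of the propagator in connected graphs go back to Fujiwara, Osborn and Wilk [4], and for the Wigner transform to Osborn and Molzahn [5]. The closest rigorous work is that of Hargé [6]. To prove Borel summability for the heat kernel of a perturbed oscillator, he showed that a tree identity makes such an expansion converge, and we take this idea from him. His heat kernel result is pointwise and in imaginary time. It assumes that a Gaussian moment of the Fourier transform of the whole perturbation is small, a condition that deteriorates with the size of the system.

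In real time, Nicola and Trapasso [7] bounded the operator norm error of an exponentiated series of Makri-Miller type [8] by $C_N\hbar^{-1}t^{N+1}$. They need little regularity, but the order is fixed and $t=O(\hbar)$, which is shorter than the decay time $\hbar/a\sigma$ of a narrow wave packet. Times independent of $\hbar$ are reached by Fujiwara's parametrix [9] and by the exponentially accurate wave packets of Hagedorn and Joye [10]. Both require the trajectories of the full potential, which are not needed here.

Section II sets up the phase space formulae, and Sec. III derives the convergent expansion and its error. Section IV treats linear, harmonic and barrier potentials and shows that the range of convergence is close to optimal. Section V deals with the power series in time. Some conclusions follow in Sec. VI.

## II. Franck-Condon factors in the time domain

### A. Phase space representation

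We use mass-weighted coordinates in $d$ degrees of freedom, with $z=(q,p)$, $\hat H=\hat p^2/2+V(\hat q)$ and $\hat U(t)=e^{-i\hat Ht/\hbar}$. For an initial state with density operator $\hat\Pi$ let

$$
C(t)=\mathrm{tr}\,\hat\Pi\,\hat U(t),\qquad
\rho_\chi(E)=\frac1{\pi\hbar}\,\mathrm{Re}\int_0^\infty e^{iEt/\hbar}\,C(t)\,\chi(t)\,dt .\tag{1}
$$

The choice $\chi=1$ gives the full Franck-Condon density $\rho(E)$. As in [3], the direct part is defined by a window $0\le\chi\le1$ supported in an interval $[0,T]$.

The Wigner transform of an operator is

$$
[\hat A]_W(q,p)=\int dx\,e^{-ip\cdot x/\hbar}\,\langle q+x/2|\hat A|q-x/2\rangle ,\tag{2}
$$

and its inverse is denoted by $\mathrm{Op}$. With $K=[\hat U]_W$ and the Wigner function $W=(2\pi\hbar)^{-d}[\hat\Pi]_W$, one has $C=\int KW\,dz$ whenever $K$ is bounded and $W$ is integrable.

### B. Multiplication by plane waves

Let $\xi(z)=k\cdot q+y\cdot p$ with real $k$ and $y$. The operator $e^{i\hat\xi/2}\hat Ae^{i\hat\xi/2}$ has the kernel $e^{ik\cdot(x+x')/2}\langle x+\hbar y/2|\hat A|x'-\hbar y/2\rangle$. A shift of the integration variable in (2) then gives the standard identity

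$$
\big[e^{i\hat\xi/2}\hat A\,e^{i\hat\xi/2}\big]_W=e^{i\xi}\,[\hat A]_W .\tag{3}
$$

It remains true if a constant is added to $\xi$.

Consider functions $b(z)=\int e^{i\zeta\cdot z}\,\tilde b(d\zeta)$, where $\tilde b$ is a finite complex measure, and let $\|b\|$ be its total variation. These functions form a Banach algebra, the Wiener algebra, and $\sup|b|\le\|b\|$. Since the outer factors in (3) are unitary, integration over $\zeta$ gives

$$
\big\|\mathrm{Op}\big(b\,[\hat A]_W\big)\big\|_{\rm op}\le\|b\|\,\|\hat A\|_{\rm op}.\tag{4}
$$

This inequality will turn an error in the exponent of $K$ into an error of the propagator, with no loss in $\hbar$ or $d$.

### C. The quadratic reference motion

Until Sec. V the potential is

$$
V(q)=\tfrac12\,q\cdot\Omega^2q-f\cdot q+v(q),\qquad v(q)=\int e^{ik\cdot q}\,\mu(dk).\tag{5}
$$

Here $\Omega^2$ is a real symmetric matrix of any signature, $f$ is a real vector, $\mu$ is a finite complex measure, and $v$ is real. All matrix functions below are even in $\Omega$ and extend continuously to singular $\Omega$.

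Fix $t>0$ such that $\cos(\Omega t/2)$ is invertible, and put $\Theta=\Omega^{-1}\tan(\Omega t/2)$. For $v=0$ the propagator $\hat U_0$ has the Wigner transform (Mehler's formula)

$$
K_0=\frac{e^{iS_0/\hbar}}{\det\cos(\Omega t/2)},\qquad
S_0=-p\cdot\Theta p-q\cdot\Omega^2\Theta q+2f\cdot\Theta q-f\cdot\Omega^{-2}(\Theta-t/2)f .\tag{6}
$$

Let $\gamma(\tau;z)$, $|\tau|\le t/2$, be the trajectory for $v=0$ whose two end points in phase space have the midpoint $z$. It is

$$
\gamma(\tau;z)=\frac{\cos(\Omega\tau)\,q+\Omega^{-1}\sin(\Omega\tau)\,p}{\cos(\Omega t/2)}-\int_{-t/2}^{t/2}G(\tau-\tau')f\,d\tau',\tag{7}
$$

where $G$ is the Green function of $-\partial_\tau^2-\Omega^2$ with antiperiodic boundary conditions,

$$
G(\tau)=\frac{\sin\Omega(t/2-|\tau|)}{2\Omega\cos(\Omega t/2)}
=\tfrac12\big[\Theta\cos\Omega\tau-\Omega^{-1}\sin\Omega|\tau|\big].\tag{8}
$$

We need the Wigner transform of the products that occur in the Dyson series. With $\hat z(\tau)=\hat U_0(-\tau)\hat z\hat U_0(\tau)$ and $-t/2\le\tau_1\le\dots\le\tau_n\le t/2$, these are

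$$
\hat D=\hat U_0(t/2)\,e^{ik_n\cdot\hat q(\tau_n)}\cdots e^{ik_1\cdot\hat q(\tau_1)}\,\hat U_0(t/2).
$$

The operators $\hat z(\tau)$ obey the classical linear equations of motion, so the commutator matrix of $\hat q(\tau)$ and $\hat q(\tau')$ is $-i\hbar\,\Omega^{-1}\sin\Omega(\tau-\tau')$. Put $\tau_{jl}=\tau_j-\tau_l$ and $\hat\Lambda=\sum_jk_j\cdot\hat q(\tau_j)$. The Baker-Campbell-Hausdorff formula gives

$$
\hat D=\hat U_0(t/2)\,e^{i\hat\Lambda}\,\hat U_0(t/2)\,
\exp\Big(\frac{i\hbar}4\sum_{j,l}k_j\cdot\Omega^{-1}\sin(\Omega|\tau_{jl}|)\,k_l\Big).
$$

On the other hand, (3) with $\xi(z)=\sum_jk_j\cdot\gamma(\tau_j;z)$ gives

$$
\mathrm{Op}(K_0e^{i\xi})=\hat U_0(t/2)\,e^{i\xi(\hat z(t/2))/2}\,e^{i\xi(\hat z(-t/2))/2}\,\hat U_0(t/2).
$$

By the definition of $\gamma$, the two exponents add up to $i\hat\Lambda$. Their commutator follows from

$$
\xi(\hat z(\pm t/2))=\sum_jk_j\cdot\cos(\Omega t/2)^{-1}\,\hat q(\tau_j\pm t/2)+\text{const}.
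$$

After symmetrization in $j$ and $l$ one finds

$$
\mathrm{Op}(K_0e^{i\xi})=\hat U_0(t/2)\,e^{i\hat\Lambda}\,\hat U_0(t/2)\,
\exp\Big(\frac{i\hbar}4\sum_{j,l}k_j\cdot\Theta\cos(\Omega\tau_{jl})\,k_l\Big).
$$

Comparing the two expressions and using (8), we obtain

$$
[\hat D]_W=K_0\exp\Big(i\sum_jk_j\cdot\gamma(\tau_j;z)-\frac12\sum_{j,l}u_{jl}\Big),\qquad
u_{jl}=i\hbar\,k_j\cdot G(\tau_{jl})\,k_l .\tag{9}
$$

The pair terms $u_{jl}$ are purely imaginary and carry one power of $\hbar$.

## III. A convergent expansion in the exponent

### A. Connected graphs

Replace $v$ by $gv$. Since $v$ is bounded, the Dyson series converges in operator norm. Expression (9) is symmetric in the $n$ vertices, so the time ordering can be traded for a factor $1/n!$. Thus $K=K_0Z(g)$ with

$$
Z(g)=\sum_{n\ge0}\frac{g^n}{n!}\int d\nu_n\;e^{-\frac12\sum_{j,l}u_{jl}},\qquad
d\nu_n=\prod_{j=1}^n\Big(-\frac i\hbar\Big)e^{ik_j\cdot\gamma(\tau_j;z)}\mu(dk_j)\,d\tau_j ,\tag{10}
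$$

where each $\tau_j$ runs over $[-t/2,t/2]$. The path $\gamma$ is real and affine in $z$. The $n$th term therefore lies in the Wiener algebra, with norm at most $(|g|\,t\,|\mu|(\mathbb R^d)/\hbar)^n/n!$, and $Z$ is entire in $g$.

For $j<l$ write $e^{-u_{jl}}=1+(e^{-u_{jl}}-1)$ and multiply out. Each term corresponds to a graph on the vertices, and its integral factorizes over the connected components. As formal power series in $g$,

$$
Z(g)=\exp\sum_{n\ge1}g^n\Phi_n,\qquad
\Phi_n=\frac1{n!}\int d\nu_n\;e^{-\frac12\sum_ju_{jj}}\sum_{\mathcal C}\prod_{jl\in\mathcal C}\big(e^{-u_{jl}}-1\big),\tag{11}
$$

where $\mathcal C$ runs over the connected simple graphs on $\{1,\dots,n\}$. The approximation we propose is

$$
K_N=K_0\exp(\Phi_1+\dots+\Phi_N).\tag{12}
$$

For $\Omega=0$ one has $G(\tau)=t/4-|\tau|/2$. With $v_t=e^{i\hbar t\Delta/8}v$ the first two terms are

$$
\Phi_1=-\frac i\hbar\int d\tau\,v_t(\gamma(\tau)),\qquad
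\Phi_2=-\frac1{2\hbar^2}\iint d\tau_1d\tau_2\,\big(e^{i\hbar G(\tau_{12})\nabla_1\cdot\nabla_2}-1\big)\,v_t(\gamma(\tau_1))\,v_t(\gamma(\tau_2)),
$$

where $\nabla_j$ acts on the argument of the $j$th factor. If also $f=0$, expansion in $t$ gives

$$
\Phi_1+\Phi_2=-\frac{it}\hbar v+\frac{t^2}8\Delta v-\frac{it^3}{24\hbar}\big[|\nabla v|^2+(p\cdot\nabla)^2v\big]+\frac{i\hbar t^3}{128}\Delta^2v+O(t^4),
$$

in agreement with the coefficients $\mathcal G_2$ and $\mathcal G_3$ of [3]. In general $\Phi_n=O(t^{2n-1})$. Hence (12) contains the series of [3] through order $t^{2N}$, together with infinitely many of its higher terms.

### B. Summation over trees

We use the tree identity of Brydges and Kennedy [11] in the form of [6,12]. For arbitrary complex $u_{jl}$,

$$
\sum_{\mathcal C}\prod_{jl\in\mathcal C}\big(e^{-u_{jl}}-1\big)
=\sum_{\mathcal T}\prod_{jl\in\mathcal T}(-u_{jl})\int_{[0,1]^{\mathcal T}}dw\;e^{-\sum_{j<l}w_{jl}u_{jl}} .\tag{13}
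$$

Here $\mathcal T$ runs over the trees on $\{1,\dots,n\}$. There is one integration variable for each edge, and $w_{jl}$ is the smallest of these variables on the path from $j$ to $l$.

Put $w_{jj}=1$. The matrix $(w_{jl})$ is positive semidefinite, since it is the average over $0<y<1$ of the matrices of the equivalence relations $w_{jl}\ge y$. If the matrix $(\mathrm{Re}\,u_{jl})$ is positive semidefinite too, then $\sum_{j,l}w_{jl}\,\mathrm{Re}\,u_{jl}\ge0$, and therefore

$$
\Big|e^{-\frac12\sum_ju_{jj}}\sum_{\mathcal C}\prod_{jl\in\mathcal C}\big(e^{-u_{jl}}-1\big)\Big|
\le\sum_{\mathcal T}\prod_{jl\in\mathcal T}|u_{jl}| .\tag{14}
$$

In our case $\mathrm{Re}\,u_{jl}=0$. A tree has $n-1$ edges, so all but one of the factors $1/\hbar$ in $\Phi_n$ cancel.

Let $|k|=\sum_\alpha|k_\alpha|$, where Greek indices label coordinates. Assume that for some $R>0$ the quantities

$$
F=\max_\alpha\int|k_\alpha|\,e^{R|k|}\,|\mu|(dk),\qquad
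\mathcal E=\int\big(e^{R|k|}-1\big)\,|\mu|(dk)\le dRF\tag{15}
$$

are finite. Gaussian, $\mathrm{sech}^2$, soft Coulomb and trigonometric functions of single coordinates or of their linear combinations are examples. Define

$$
\Gamma(t)=\sup_\tau\max_\alpha\sum_\beta\int_{-t/2}^{t/2}|G_{\alpha\beta}(\tau-\tau')|\,d\tau',\qquad
\theta=\frac{\Gamma(t)F}{R}.\tag{16}
$$

Thus $\theta$ is a bound on the displacement that the anharmonic force can cause, in units of the width of the strip of analyticity.

The sum over trees is estimated by a recursion familiar from cluster expansions [13]. Root the trees at $(k_1,\tau_1)=(k,\tau)$ and set

$$
X_m(k,\tau)=\sum_{n\ge1}\frac{\theta^{1-n}}{(n-1)!}\sum_{\mathcal T}\int\prod_{j=2}^n|\mu|(dk_j)\,d\tau_j\prod_{jl\in\mathcal T}|k_j\cdot G(\tau_{jl})k_l| ,
$$

where only trees of height at most $m$ are included. Then $X_0=1$. Splitting a tree into the branches attached to its root gives

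$$
X_{m+1}(k,\tau)=\exp\Big(\frac1\theta\int|\mu|(dk')\,d\tau'\,|k\cdot G(\tau-\tau')k'|\,X_m(k',\tau')\Big).
$$

If $X_m\le e^{R|k|}$, the exponent is at most $\Gamma F|k|/\theta=R|k|$. By induction $X_m\le e^{R|k|}$ for all $m$. We let $m\to\infty$, remove the term $n=1$ and integrate over the root. With (11) and (14) this yields

$$
\sum_{n\ge2}n\,\theta^{1-n}\,\|\Phi_n\|\le\frac{t\,\mathcal E}{\hbar}.\tag{17}
$$

### C. The error of the propagator

Suppose that $\theta\le1$. Then (17) implies, for $N\ge1$,

$$
\sum_{n>N}\|\Phi_n\|\le\frac{t\,\epsilon_N}{\hbar},\qquad \epsilon_N=\frac{\mathcal E\,\theta^N}{N+1}.\tag{18}
$$

Both sides of the first equation in (11) are now absolutely convergent for $|g|\le1$. They have the same coefficients, so they agree at $g=1$. It follows that

$$
K_N-K=bK,\qquad b=\exp\Big(-\sum_{n>N}\Phi_n\Big)-1,\qquad \|b\|\le e^{t\epsilon_N/\hbar}-1 .
$$

Since $K$ is the Wigner transform of a unitary operator, (4) gives our main result.

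**Result 1.** *Let $V$ have the form (5) with $F<\infty$. Let $t>0$ be such that $\cos(\Omega t/2)$ is invertible and $\theta\le1$. Then $K=K_0\exp\sum_n\Phi_n$, and for all $\hbar>0$ and $N\ge1$*

$$
\big\|\mathrm{Op}(K_N)-\hat U(t)\big\|_{\rm op}\le e^{t\epsilon_N/\hbar}-1 .\tag{19}
$$

*The same quantity bounds $\sup_z|K_N/K-1|$. For every initial state it also bounds the error of $C_N=\mathrm{tr}\,\hat\Pi\,\mathrm{Op}(K_N)$.*

If the hypotheses hold throughout $(0,T]$, we take the largest $\theta$ on this interval and insert $C_N$ into (1). The resulting approximation $\rho_{\chi,N}$ to the direct part obeys

$$
\sup_E|\rho_\chi(E)-\rho_{\chi,N}(E)|\le\frac{T}{\pi\hbar}\big(e^{T\epsilon_N/\hbar}-1\big).\tag{20}
$$

The initial state may be narrow, broad, vibrationally excited or thermal. For $\theta<1$, an accuracy $\varepsilon\le1$ in (19) is reached once

$$
N\ge\frac{\log(2\,t\,dRF/\hbar\varepsilon)}{\log(1/\theta)} .
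$$

Suppose that $v$ is a sum of few-body terms of bounded size, and that each coordinate occurs in a bounded number of them. Then $F$ is bounded independently of $d$. For diagonal $\Omega^2$, $\Gamma$ is the largest of its one-dimensional values. The size of the system then enters only through the logarithm.

### D. Gaussian initial states

For a Gaussian state the phase space integral can be absorbed into the expansion. Let $W$ have mean $z_0$ and covariance matrix $\Sigma_0$, and put $C_0=\int K_0W\,dz$. This Gaussian integral does not vanish, and

$$
\frac1{C_0}\int K_0W\,e^{i\zeta\cdot z}\,dz=e^{i\zeta\cdot z_c-\zeta\cdot\Sigma\zeta/2},\qquad
\Sigma=\big(\Sigma_0^{-1}-iS_0''/\hbar\big)^{-1},\quad z_c=z_0+\frac i\hbar\Sigma\,\nabla S_0(z_0).
$$

Integrating (10) term by term, we find that $C/C_0$ is again of the form (10), with the replacements

$$
\gamma(\tau;z)\to\gamma(\tau;z_c),\qquad
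G(\tau-\tau')\to G(\tau-\tau')-\frac i\hbar J(\tau)\,\Sigma\,J(\tau')^{T},\qquad J=\frac{\partial\gamma}{\partial z}.\tag{21}
$$

Since $\mathrm{Re}\,\Sigma=\Sigma\,\Sigma_0^{-1}\Sigma^\dagger$ is positive, the new matrix $(\mathrm{Re}\,u_{jl})$ is positive semidefinite, and (14) still applies. Each vertex gains a factor of at most $e^{R_c|k|}$, where $R_c=\max_{\tau,\alpha}|\mathrm{Im}\,\gamma_\alpha(\tau;z_c)|$.

Let $\Psi_n$ be (11) with the replacements (21). Let $\tilde\theta$ and $\tilde\epsilon_N$ be computed from (15), (16) and (18), with the new kernel and with $e^{R_c|k|}|\mu|$ in place of $|\mu|$. The argument of Secs. III B and III C then applies without change.

**Result 2.** *For a Gaussian initial state and $\tilde\theta\le1$ one has $C=C_0\exp\sum_n\Psi_n$, and for $N\ge1$*

$$
\left|\frac{C_0\exp(\Psi_1+\dots+\Psi_N)}{C}-1\right|\le e^{t\tilde\epsilon_N/\hbar}-1 .\tag{22}
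$$

This is a cumulant expansion of the kind used in line shape theory [14]. It controls the relative error, even where $C$ is exponentially small. For bounded spin systems a comparable result is due to Wild and Alhambra [15].

Unlike $\theta$, the parameter $\tilde\theta$ depends on the state. For the ground state of a fixed harmonic lower surface, $\Sigma_0$ is proportional to $\hbar$, so $\tilde\theta$ is independent of $\hbar$. It is $O(t)$ for small $t$ if (15) is finite for some larger $R$.

## IV. Linear, harmonic and barrier potentials

### A. Linear repulsive potential

For $\Omega=0$ one finds $\Gamma=t^2/8$, so that

$$
\theta=\frac{Ft^2}{8R}.\tag{23}
$$

The slope enters only through phases. The estimates are thus uniform in the limit of a flat potential, which is singular for the Airy approximation of [3].

If the potential is repulsive everywhere, the window can be removed. Let $f=ae_1$ with $a_0=a-F>0$. Let the initial state $\psi$ be a real Gaussian $e^{-q_1^2/2\sigma^2}$ times any state of the other coordinates, normalized to one. We use a complex translation, as in the theory of the Stark effect [16]. For real $x$,

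$$
C(t)=\langle\psi_{\bar x}|e^{-i\hat H_xt/\hbar}|\psi_x\rangle,\qquad
\psi_x(q)=\psi(q+xe_1),\qquad \hat H_x=\tfrac12\hat p^2+V(\hat q+xe_1).
$$

By the Dyson series the right hand side is analytic for $|\mathrm{Im}\,x|<R$ and continuous up to the boundary. It is therefore constant in the strip.

Take $x=iy$ with $0<y\le R$. Then $|v(q+iye_1)-v(q)|\le yF$, so $\mathrm{Im}\,V(q+iye_1)\le-a_0y$, and the evolution operator has norm at most $e^{-a_0yt/\hbar}$. Since $\|\psi_{\pm iy}\|=e^{y^2/2\sigma^2}$,

$$
|C(t)|\le\exp\big(y^2/\sigma^2-a_0yt/\hbar\big).
$$

Choose $T$ with $FT^2<8R$, let $\chi$ be the sharp window on $[0,T]$, and put $y=\min(R,\,a_0T\sigma^2/2\hbar)$. Adding the integral over $t>T$ to (20), we obtain for the exact, unsmoothed Franck-Condon density

$$
\sup_E|\rho(E)-\rho_{\chi,N}(E)|\le\frac{T}{\pi\hbar}\big(e^{T\epsilon_N/\hbar}-1\big)+\frac{e^{-a_0yT/2\hbar}}{\pi a_0y}.\tag{24}
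$$

The exponent in the last term is the smaller of $a_0RT/2\hbar$ and $(a_0T\lambda/2\hbar s)^2$. As $\lambda\propto\hbar^{2/3}$, this term is smaller than any power of $\hbar$ if $s\le\hbar^{-\kappa}$ with $\kappa<1/3$. The recurrence resonances that appear for large $s$ [3] are thus included with a controlled error.

### B. Oscillators and barriers

For $\Omega=\omega$ and $\omega t<\pi$,

$$
\theta=\frac{F}{\omega^2R}\left(\frac1{\cos(\omega t/2)}-1\right).
$$

The harmonic example of [3] is given exactly by $K_0$. As the anharmonicity decreases, the interval of convergence fills the whole first half period, at the end of which $K_0$ itself is singular.

For a parabolic barrier, $\Omega^2=-\omega_b^2$, one has instead

$$
\theta=\frac{F}{\omega_b^2R}\left(1-\frac1{\cosh(\omega_bt/2)}\right).
$$

If $F<\omega_b^2R$, the expansion converges for all times, and (19) holds with $\theta$ replaced by $F/\omega_b^2R$. We may then take $\chi=e^{-\eta t/\hbar}$, which gives Lorentzian broadening of any half width $\eta>0$. As soon as $\epsilon_N<\eta$,

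$$
\sup_E|\rho_\chi(E)-\rho_{\chi,N}(E)|\le\frac1{\pi\hbar}\int_0^\infty e^{-\eta t/\hbar}\big(e^{t\epsilon_N/\hbar}-1\big)\,dt=\frac{\epsilon_N}{\pi\eta\,(\eta-\epsilon_N)} .\tag{25}
$$

The bound contains neither $\hbar$ nor the initial state. The spectrum is obtained at any resolution $\eta$, with a number of terms that grows like $\log(1/\eta)$.

### C. The limit of convergence

In general a restriction on the time is necessary. Take $d=1$, $\Omega=f=0$ and $v=-v_0\cos k_0q$, and put $\omega^2=v_0k_0^2$. With $R=1/k_0$, (23) becomes $\theta=e\,\omega^2t^2/8$. Result 1 therefore holds for $\omega t\le\sqrt{8/e}\approx1.72$.

For fixed $n$ and $\hbar\to0$, (13) shows that, with all derivatives,

$$
\hbar\Phi_n\to-\frac i{n!}\sum_{\mathcal T}\int d^n\tau\prod_{jl\in\mathcal T}G(\tau_{jl})\prod_jv^{(n_j)}(q+\tau_jp),
$$

where $n_j$ is the degree of vertex $j$. At $q=0$ each leaf supplies a factor $\omega^2\tau p+O(p^3)$. For $n\ge2$ only the $n!/2$ chains contribute to the order $p^2$, so

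$$
\hbar\,|\partial_p^2\Phi_n(0,0)|\to\omega^{2n}\langle\tau,G^{n-1}\tau\rangle .
$$

Here $G$ acts as an integral operator on $L^2(-t/2,t/2)$. It is positive, and $\sqrt{2/t}\,\sin(\pi\tau/t)$ is a normalized eigenfunction with eigenvalue $t^2/\pi^2$. The squared overlap of this eigenfunction with $\tau$ is $8t^3/\pi^4$. Finally, the frequencies of $\Phi_n$ in $p$ are at most $nk_0t/2$, so $|\partial_p^2\Phi_n|\le(nk_0t/2)^2\|\Phi_n\|$. Altogether,

$$
\liminf_{\hbar\to0}\hbar\,\|\Phi_n\|\ge\frac{32}{\pi^2k_0^2\,t\,n^2}\left(\frac{\omega t}{\pi}\right)^{2n}.\tag{26}
$$

No bound of the form (18) can hold for $\omega t>\pi$. The time range given by (23) can thus be improved by at most the factor $\pi\sqrt{e/8}<1.84$. The obstruction is the half period of the small oscillations, which confirms the role suspected for it in [3].

## V. The power series in time

We now return to the series of [3] and drop the global assumption (5). Fix $L,P>0$ and let

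$$
Q=\{|q|_\infty\le2L\},\qquad D=Q\times\{|p|_\infty\le6P\},\qquad \langle p\rangle=\max(1,|p|_\infty/6P).
$$

We assume only that $V$ is real analytic near $Q$. Then there are constants $A$ and $R$ such that, for all multi-indices $\mathbf b$,

$$
|\partial^{\mathbf b}V(q)|\le A\,\mathbf b!\,R^{-|\mathbf b|}\qquad(q\in Q).\tag{27}
$$

The Hamiltonian may be any self-adjoint operator that acts as $\hat p^2/2+V$ on smooth functions supported in $Q$. Units are fixed and $\hbar$ is small. All constants in this section depend only on $d,L,P,A$ and $R$.

Define the formal series

$$
\sum_{r\ge0}Y_rt^r=\exp\sum_{r\ge1}\varphi_rt^r,\qquad Y_r=\frac{(-i/\hbar)^r}{r!}[\hat H^r]_W .
$$

In the notation of [3], $\varphi_1=-iH/\hbar$ and $\varphi_r=-i\mathcal F_r\hbar^{-r}$ for $r\ge2$. The approximation proposed there is

$$
K^{\rm HE}_N=\exp\sum_{r=1}^N\varphi_rt^r .
$$

### A. The size of the coefficients

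Take $\Omega=f=0$ in (11), substitute $\tau_j=tx_j$ and $ik_j\to\nabla_j$, and expand in $t$. Apart from the kinetic term $-ip^2/2\hbar$ in $\varphi_1$, the coefficient $\varphi_r$ is the sum over $n\ge1$ and $\ell,m\ge0$ with $n+\ell+m=r$ of

$$
\frac{(-i/\hbar)^n(i\hbar)^\ell}{n!\,\ell!\,m!}\int_{[-\frac12,\frac12]^n}\!d^nx\,
\Big[\Big(\tfrac12\sum_{j,l}G_{jl}\nabla_j\cdot\nabla_l\Big)^{\ell}\Big]_{\rm c}
\Big(\sum_jx_j\,p\cdot\nabla_j\Big)^{m}\prod_jV(q_j)\Big|_{q_j=q}.\tag{28}
$$

Here $G_{jl}=\frac14-\frac12|x_j-x_l|$. The bracket $[\;]_{\rm c}$ keeps the monomials whose $\ell$ lines connect all $n$ vertices, so that $\ell\ge n-1$.

This derivation applies to trigonometric polynomials. But both sides are universal polynomials in finitely many derivatives of $V$ at $q$, and a trigonometric polynomial can match any such set of derivatives. The formula therefore holds for every smooth $V$.

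Let $\mathcal D$ be the sum of all $nd$ partial derivatives. Coefficient by coefficient, the two sums in (28) are dominated by $\mathcal D^2/8$ and $|p|_\infty\mathcal D/2$. Put $\nu=2\ell+m$. There are at most $2^{\nu+nd}$ multi-indices of length $\nu$ in $nd$ variables. By (27), the absolute values of the terms of $\mathcal D^\nu\prod_jV(q_j)$ thus add up to at most $A^nR^{-\nu}\,\nu!\,2^{\nu+nd}$.

Next use $\nu!\le3^\nu(\ell!)^2m!$ and $\ell!/n!\le r^{\ell-n+1}$. For a suitable constant $B$, the term (28) is bounded by

$$
\hbar^{-1}(\hbar r)^{\ell-n+1}\,(B\langle p\rangle)^r .
$$

There are at most $(r+1)^2$ such terms. Those with $\ell=n-1$ are purely imaginary, and all others contain at least one factor $\hbar r$. Hence there is a constant $t_0>0$ such that, for $q\in Q$, all real $p$ and $1\le r\le1/\hbar$,

$$
|\varphi_r|\le\frac1\hbar\left(\frac{\langle p\rangle^2}{t_0}\right)^r,\qquad
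|\mathrm{Re}\,\varphi_r|\le\left(\frac{\langle p\rangle^2}{t_0}\right)^r .\tag{29}
$$

Let $M$ be the largest even integer not exceeding $c/\hbar$, where $0<c\le1$ will be fixed below. Put $t_1=ct_0/4$ and $T=t_1/e^2$. On the complex circle $|t|=t_1/\langle p\rangle^2$, (29) bounds the exponent of $K^{\rm HE}_M$ by $c/3\hbar\le M$. By Cauchy's estimate its $r$th Taylor coefficient is at most $e^M(\langle p\rangle^2/t_1)^r$. For $r\le M$ this coefficient is $Y_r$. For $0\le t\le T$ we therefore have

$$
|Y_r|\,t^r\le e^{M-2r}\langle p\rangle^{2r}\quad(q\in Q,\ r\le M),\qquad
\Big|K^{\rm HE}_M-\sum_{r<M}Y_rt^r\Big|\le2e^{-M}\quad\text{on }D .\tag{30}
$$

### B. Comparison with the quantum correlation function

Let $\psi$ be a normalized initial state with Wigner function $W$. Its tails are measured by

$$
\delta=\big\|1_{|\hat q|_\infty>L}\,\psi\big\|+\big\|1_{|\hat p|_\infty>P}\,\psi\big\| .
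$$

We first remove them. Put $M'=2M+d$. By the standard convolution construction [17], there is a smooth function $0\le\Xi\le1$, supported in $Q$ and equal to one for $|q|_\infty\le L$, such that $|\partial_\alpha^j\Xi|\le(B_1M')^j$ for $j\le M'$. The constant $B_1$ depends only on $L$. Fix $c$ so small that $\hbar B_1M'\le P$ for small $\hbar$.

The state $\psi'=\Xi(\hat q)\,1_{|\hat p|_\infty\le P}\,\psi$ is smooth and supported in $Q$. It satisfies $\|\psi'\|\le1$ and $\|\psi-\psi'\|\le\delta$. Leibniz's rule gives

$$
\|\hat p_\alpha^{\,j}\psi'\|\le(2P)^j\qquad(j\le M').
$$

Its Wigner function $W'$ vanishes for $q\notin Q$.

The cross Wigner functions of two states obey

$$
\|W_{\phi,\phi'}\|_2=(2\pi\hbar)^{-d/2}\|\phi\|\,\|\phi'\|,\qquad
p_\alpha W_{\phi,\phi'}=\tfrac12\big(W_{\hat p_\alpha\phi,\phi'}+W_{\phi,\hat p_\alpha\phi'}\big).
$$

Hence $\|p_\alpha^{M'}W'\|_2\le(2\pi\hbar)^{-d/2}(2P)^{M'}$. The function $\langle p\rangle^{-d}$ is square integrable on $Q\times\mathbb R^d$, so the Cauchy-Schwarz inequality gives

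$$
\int_D|W'|\,dz=O(\hbar^{-d/2}),\qquad
\int_{D^c}\langle p\rangle^{2M}|W'|\,dz=O(\hbar^{-d/2}\,9^{-M}).\tag{31}
$$

Since $M$ is even, $|e^{-ix}-\sum_{r<M}(-ix)^r/r!|\le x^M/M!$ for real $x$. The state $\psi'$ lies in the domain of every power of $\hat H$. The spectral theorem, with (30) and (31), then gives for $0\le t\le T$

$$
\Big|\langle\psi'|\hat U(t)|\psi'\rangle-\sum_{r<M}t^r\!\int Y_rW'\,dz\Big|\le t^M\Big|\int Y_MW'\,dz\Big|=O(\hbar^{-d/2}e^{-M}).
$$

By the same two estimates, the part of the sum that comes from outside $D$ is $O(\hbar^{-d/2}e^M9^{-M})$, and $e/9<1/e$. Inside $D$ the sum can be replaced by $K_M^{\rm HE}$, using (30). Thus

$$
\langle\psi'|\hat U(t)|\psi'\rangle=\int_DK^{\rm HE}_MW'\,dz+O(\hbar^{-d/2}e^{-M}).\tag{32}
$$

It remains to restore $\psi$ and to lower the order. Since $t/t_0<1/2$, (29) shows that on $D$ the real part of every partial sum of the exponent, up to order $M$, is at most one. For $N\le M$ it follows that

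$$
|K_N^{\rm HE}|\le e,\qquad |K^{\rm HE}_M-K^{\rm HE}_N|\le\frac{2e}{\hbar}\left(\frac t{t_0}\right)^{N+1}.
$$

Replacing $\psi'$ by $\psi$ changes the left hand side of (32) by at most $2\delta$. It changes the integral by $O(\hbar^{-d/2}\delta)$, because $\|W-W'\|_2\le2\delta(2\pi\hbar)^{-d/2}$. This proves the following estimate.

**Result 3.** *Let $V$ satisfy (27). There are positive constants $c$, $t_0$, $B_2$, $\hbar_0$ and $T<t_0/2$ such that, for every normalized state $\psi$, all $\hbar\le\hbar_0$, $0\le t\le T$ and $1\le N\le c/\hbar-2$,*

$$
\Big|C(t)-\int_DK_N^{\rm HE}\,W\,dz\Big|\le\frac{2e}{\hbar}\left(\frac t{t_0}\right)^{N+1}\int_D|W|\,dz+B_2\,\hbar^{-d/2}\big(e^{-c/\hbar}+\delta\big).\tag{33}
$$

The error of the direct part, for a window supported in $[0,T]$, is at most $T/\pi\hbar$ times the maximum of this bound. Some residual term is unavoidable, since $K_N^{\rm HE}$ does not depend on the potential outside $Q$.

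For a Gaussian of width $\sigma$ at the origin,

$$
\int_D|W|\,dz\le1,\qquad \delta\le\sqrt d\,\big(e^{-L^2/2\sigma^2}+e^{-P^2\sigma^2/2\hbar^2}\big).
$$

In the molecular scaling $\sigma\propto\hbar^{1/2}$, truncation at the highest allowed order leaves an error that is exponentially small in $1/\hbar$. At fixed order, the first term of (33) is small on the decay time $t\sim\hbar/a\sigma\propto s\hbar^{1/3}$ as long as $s\ll\hbar^{1/(N+1)-1/3}$. For $N\ge3$ this includes large values of $s$, where the expansion in the energy domain fails from the start.

## VI. Final remarks

The exponentiated expansion can thus be made into a controlled method, in three respects.

i) Ordered by the number of interactions, the exponent converges. The bound (19) holds in operator norm, and hence for all initial states. The rate is the classical parameter $\theta$, and the time range (23) is optimal up to a factor smaller than two.

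ii) The bounds carry over to the spectrum. They give the direct part (20), the unsmoothed cross section on a repulsive slope (24), and the spectrum of a barrier at any resolution (25). For Gaussian states, (22) gives the correlation function with a relative error and without a phase space integration.

iii) The original power series has the geometrically decreasing error bound (33) up to an order proportional to $1/\hbar$, for any locally analytic potential. This accounts for the absence of divergences in the calculations of [3].

Results 1 and 2 require a perturbation with a finite, exponentially decaying Fourier measure. Morse and exponential walls are covered only by Result 3, whose constants depend on $d$ and have not been optimized. We have not shown that the power series itself converges at fixed $\hbar$, and (33) does not need this. The work of evaluating $\Phi_n$ grows with $n$, and no numerical tests are reported here. It would be useful to know whether (33) extends to the full radius of convergence of the classical action in complex time.
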